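# Learning the Best Equilibrium: How Reinforcement Learning Resolves Biased Cheap Talk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-run outcome of the Crawford–Sobel game when a biased sender runs softmax Q-learning, with step sizes that keep all of its estimates moving at the same speed. From every initial condition, with probability one, play eventually stays close to the most informative equilibrium. This holds for every bias and every regular prior, with a Bayesian receiver or with one who learns at any fixed speed relative to the sender. Messages have no prior meaning or order, and lying is free. For a family of biases the outcome also survives when uniform exploration dominates the softmax. Finally, we give a counterexample to the theorem of Calvano, Possnig and Tolvanen (2026) that no equilibrium can be learnt under bias.

## 1 Introduction

A recommendation algorithm sees a state, sends a message and records the payoff it earns. It would like its user to choose a higher action than she wants to. At the outset the messages mean nothing, and the algorithm knows nothing about the user.

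*Where does this process end up? Does it respect the limits that equilibrium places on communication? If so, which equilibrium does it choose?*

Calvano, Possnig and Tolvanen (2026), henceforth CPT, place a Q-learning sender in the game of Crawford and Sobel (1982). For a biased sender they state that no equilibrium can be learnt, and they report simulations in which play cycles and both parties earn more than in any equilibrium. They also conjecture that a receiver who lags behind the sender may obtain less information. They prove no result on how much information is transmitted under bias.

Our main result, Theorem 1, identifies the long-run outcome. If the state grid is fine, exploration is light and all estimates are updated at the same asymptotic speed, then learning almost surely selects the most informative Crawford–Sobel equilibrium. Convergence is not assumed. The theorem excludes every other equilibrium and every cycle that matters for payoffs. The receiver's relative speed makes no difference.

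Three forces produce the result.

1. Learning sorts the messages into a fixed order.
2. Two messages cannot remain synonyms on a pool of states, because any small difference in their use is amplified.
3. Ordered messages drift downward until the surplus ones are pressed against the lowest state. They come to mean that the state is the lowest one, and only the most informative equilibrium survives this interpretation.

CPT let uniform exploration dominate the softmax. One might then expect surplus messages to fall out of use, revert to the prior and upset the equilibrium. This need not happen. As the lowest type uses a message less, the receiver's response to it rises, which attracts that type back. Theorem 2 shows that this feedback preserves the selected outcome for an infinite family of bias intervals. Proposition 2 uses it to give a counterexample to Theorem 4 of CPT.

## 2 Related Literature

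Chen, Kartik and Sobel (2008) select the most informative equilibrium by the static condition of *no incentive to separate* (NITS). Our theorem derives this condition from payoff feedback.

The closest dynamic results concern deliberate adjustment. Gordon, Kartik, Lo, Olszewski and Sobel (2022) restrict the players to monotone strategies and iterate best responses. We borrow from them the idea of squeezing outcomes between fixed points of a monotone map. Sémirat and Forges obtain convergence of better-response dynamics started from full revelation. In our setting monotonicity has to emerge, the initial condition is arbitrary, and the sender sees only its own noisy payoff.

For reinforcement learning, Hu, Skyrms and Tarrès (2011) prove convergence results in signaling games with common interests. Under bias, Condorelli and Furlan (2023) simulate two softmax learners and find, for intermediate biases, the best or second-best equilibrium of a discretized game. We know of no earlier global selection theorem for a reinforcement learner in the biased game.

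The instability of synonyms was identified, at rest points of the unbiased game, in Lemma 1 of CPT. The use of all spare messages by the lowest types appears in the noisy-talk equilibria of Blume, Board and Kawamura (2007). We use the limit set theorem of Benaïm (1999). Standard results on avoiding unstable sets concern rest points or normally hyperbolic sets (Pemantle 1990; Benaïm and Faure 2012). We do not know that our unstable sets have either form, so we argue directly, applying a classical cone condition to two independent runs of the algorithm.

## 3 The Model

The state $x$ has a continuous, positive density $f$ on $[0,1]$. If the receiver chooses $y$, she earns $-(y-x)^2$ and the sender earns $u(x,y)=-(y-x-b)^2$, where $b>0$. Let $Y(z,z')=\mathbb E[x\mid z\le x\le z']$, with $Y(z,z)=z$.

We number cells from the top. An *$n$-step equilibrium* consists of cutoffs $1=z_0>z_1>\dots>z_n=0$ and actions $y_j=Y(z_j,z_{j-1})$ such that
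$$z_j+b=\tfrac12(y_j+y_{j+1}),\qquad 1\le j<n .$$
Let $N$ be the largest possible number of steps. An equilibrium satisfies NITS if type $0$ weakly prefers it to being revealed, that is, if $y_n\le 2b$.

**Assumption (R).** For each $n\le N$ there is exactly one $n$-step equilibrium $(z^n,y^n)$, and only the $N$-step equilibrium satisfies NITS.

This follows from the usual regularity condition (M) (Crawford and Sobel 1982; Chen, Kartik and Sobel 2008). It holds for the uniform prior and every $b$.

### 3.1 Algorithmic Cheap Talk

States are drawn independently from the grid $\{0,h,\dots,1\}$, where $h=1/(K-1)$, with probabilities $\pi(x)\propto f(x)$. There are $M$ messages. CPT take $f$ uniform and $M=K$. Given a table $Q$, a temperature $\tau>0$ and an exploration rate $\varepsilon\ge0$, the sender uses
$$\bar\mu(x,m)=(1-\varepsilon)\mu(x,m)+\frac{\varepsilon}{M},\qquad \mu(x,m)=\frac{e^{Q(x,m)/\tau}}{\sum_{m'}e^{Q(x,m')/\tau}} .$$
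Let $\hat x_m(Q)$ be the posterior mean after message $m$. In period $t$ the sender updates only the entry it has used:
$$Q_{t+1}(x_t,m_t)=Q_t(x_t,m_t)+\hat\alpha\,\big[u(x_t,y_t(m_t))+\eta_t-Q_t(x_t,m_t)\big].$$
The shocks $\eta_t$ are i.i.d. and bounded, with mean zero and positive variance. Each is independent of the history and of $(x_t,m_t)$.

We allow two kinds of receiver. A *Bayesian* receiver, as in CPT, plays $y_t(m)=\hat x_m(Q_t)$. An *adaptive* receiver with speed $\rho>0$ observes the state afterwards and updates only the action she has used:
$$y_{t+1}(m_t)=y_t(m_t)+\rho\hat\alpha\,[x_t-y_t(m_t)] .$$

**Assumption (Q).** The step $\hat\alpha$ follows one of two rules, with $\hat\alpha$ and $\rho\hat\alpha$ capped at one.

- **(V) Visit counts.** The $n$-th update of an entry uses $\hat\alpha=\alpha_n$. The sequence is non-increasing, $\sum\alpha_n=\infty$, and $n\alpha_n$ is slowly varying and tends to zero. An example is $\alpha_n=1/(n\log(n+2))$.
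- **(W) Importance weights.** In period $t$ the step is $\alpha_t=t^{-\gamma}$, with $\gamma\in(\frac12,1)$, divided by the current probability that the entry is updated.

Rule (V) is the visit-count rule in CPT's appendix, with step sizes that satisfy their conditions. Rule (W) is the normalization of Leslie and Collins (2005). Both equalize learning speeds across entries; for the idea behind (V), see Borkar (1998).

## 4 Preliminary results

Let $Z=Q$ for a Bayesian receiver and $Z=(Q,y)$ for an adaptive one. On the clock $T_t=\sum_{r<t}\alpha_r$, the mean dynamics $\dot Z=F(Z)$ are
$$\dot Q(x,m)=u(x,y_m)-Q(x,m),\qquad y_m=\hat x_m\quad\text{or}\quad \dot y_m=\rho(\hat x_m-y_m).\tag{1}$$
Let $\Phi$ be the flow of (1).

**Definition 1.** A nonempty compact invariant set $L$ is *attractor-free* if there is no nonempty, proper, relatively open $\mathcal U\subset L$ with $\Phi_T(\overline{\mathcal U})\subset\mathcal U$ for some $T>0$.

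Such a set is connected. It is a union of *entire solutions*, by which we mean bounded solutions defined for all real times.

**Lemma 1.** *Almost surely, the set of limit points of $Z_t$ is attractor-free for (1).*

The next result says that a monotone language forms by itself.

**Proposition 1.** *Let $\varepsilon=0$. Along an entire solution,*
$$Q(x,m)=2(x+b)a_m-c_m-(x+b)^2,\qquad (a_m,c_m)(t)=\int_{-\infty}^t e^{s-t}\big(y_m(s),y_m(s)^2\big)\,ds.\tag{2}$$
*Any two messages are either synonyms, with the same column of $Q$ and the same action at all times, or can be ordered so that $a_m>a_{m'}$, $\hat x_m>\hat x_{m'}$ and $y_m>y_{m'}$ at all times.*

A message that has induced higher actions is relatively more attractive in higher states. It therefore has a higher posterior mean, and keeps inducing higher actions.

## 5 Boltzmann Exploration

We first let the softmax be the main source of exploration.

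**Theorem 1.** *Assume (R) and (Q), and fix $\zeta>0$. For all sufficiently large $K$, every $M\ge N$ and either kind of receiver (with any $\rho$), there is $\tau_0>0$ with the following property. For each $\tau\le\tau_0$ there is $\varepsilon_0>0$ such that, for all $\varepsilon\in[0,\varepsilon_0]$ and all initial values, there are almost surely distinct messages $m_1,\dots,m_N$ for which, at all large $t$:*

1. *$\bar\mu_t(x,m_j)\ge1-\zeta$ for every state $x\in[z^N_j+\zeta,\ z^N_{j-1}-\zeta]$;*
2. *$|y_t(m_j)-y^N_j|\le\zeta$;*
3. *$y_t(m)\le\zeta$ for every other message $m$.*

In particular, each player's expected stage payoff eventually stays within $O(\zeta)$ of its value in the most informative equilibrium. Learning does as well as the best equilibrium, and no better. Chance determines which messages carry which meanings.

Part 3 explains the selection. Off-path beliefs, which equilibrium analysis leaves free, are learnt here. They let the lowest type identify itself whenever it wishes, so the outcome must satisfy NITS.

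Every coarser equilibrium can be sustained in (1) by making spare messages exact synonyms of used ones. The proof must therefore exclude cycles in which synonyms repeatedly split and merge, and it must show that noise breaks up the remaining synonyms. The first task rests on an asymmetry: the gap between two messages shrinks at a bounded rate, but on a pool of states it grows at a rate that diverges as $\tau\to0$.

## 6 Uniform Exploration

CPT take $\tau$ much smaller than $\varepsilon^2$ in the limit, and reach that limit by cooling. For this section, let the prior be uniform, $M=K$ and the receiver Bayesian, as in their model. Consider the schedule
$$\tau_t=\underline\tau+(\tau_0-\underline\tau)\exp\{-(T_t-T_{t_0})^+\},$$
which stays at $\tau_0$ until period $t_0$ and then decreases to $\underline\tau$.

**Theorem 2.** *Assume (Q), let $\frac1{2N(N+1)}<b<\frac1{2N^2}$ for some $N\ge1$, and fix $\zeta>0$. For all sufficiently large $K$ there are $\tau_0,\varepsilon_0>0$ such that the following holds for all $\varepsilon\in(0,\varepsilon_0]$, all $\underline\tau\in(0,\tau_0]$ and all initial values. With probability tending to one as $t_0\to\infty$, conclusions 1 and 2 of Theorem 1 hold at every $t\ge t_0$.*

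The final temperature can be arbitrarily small relative to $\varepsilon$. The intervals include $b=0.1$, one of the two leading values in CPT's simulations. For these biases $b<y^N_N<2b$. Type $0$ would rather pool than be revealed, but it likes action $b$ better than either. It therefore sends each spare message with probability of order $\varepsilon$, often enough to keep the induced action below about $b$.

The same feedback can stabilize an exact equilibrium of the finite game, without Assumption (Q). Let $K\ge3$ and $\frac{1-3h}4<b<\frac{1+h}4$, with $b>0$. Let $\mu^*$ be the policy in which all positive states send message $1$ and state $0$ mixes uniformly over the other messages.

**Proposition 2.** *The policy $\mu^*$ is part of a perfect Bayesian equilibrium. For every $\zeta>0$ and all sufficiently small $\tau,\varepsilon>0$, there is an initial table from which*
$$\mathbb P\big[\|\mu_t-\mu^*\|_\infty\le\zeta\ \text{for all }t\big]\ \ge\ 1-C\textstyle\sum_n\alpha_n^2 .$$
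*The steps $\alpha_n$ may be indexed by periods or by visits, and $C$ does not depend on them.*

For $K=21$ this covers $0.2125<b<0.2625$. Theorem 4 of CPT asserts that the probability of remaining near any equilibrium is zero once $b>h/2$, so it is false as stated. Its proof takes every state to be pooled in equilibrium, but the lowest state need not be.

## 7 Scope and robustness

The results are asymptotic and give no rates. They allow states very close to a cutoff to keep changing messages. Theorem 1 answers CPT's conjecture on lagging receivers in the negative for each fixed speed ratio $\rho$, but the required temperature depends on $\rho$.

When uniform exploration dominates, Theorem 2 requires a long initial phase and the stated biases. We have not proved global convergence in that regime.

The results also do not contradict CPT's simulations. Those use an unweighted constant step of $0.05$, which violates (Q), together with $\underline\tau=10^{-4}$. The feedback in Section 6 acts over payoff differences of order $\tau$, so such steps can plausibly jump over it. Whether that algorithm has a provable advantage over equilibrium remains open.

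## 8 Conclusion

A biased Q-learner that updates its estimates at equal speeds builds an ordered language, eliminates synonyms, and assigns its spare messages to the lowest state. The outcome is the most informative Crawford–Sobel equilibrium. This gives a learning foundation for the selection made in most applications of cheap talk. It also shows that payoffs above equilibrium, where they occur, depend on how the algorithm is tuned.

## References

Benaïm, M. (1999). Dynamics of stochastic approximation algorithms. *Séminaire de Probabilités XXXIII*, 1–68.

Benaïm, M., and M. Faure (2012). Stochastic approximation, cooperative dynamics and supermodular games. *Annals of Applied Probability* 22.

Blume, A., O. Board and K. Kawamura (2007). Noisy talk. *Theoretical Economics* 2.

Borkar, V. (1998). Asynchronous stochastic approximations. *SIAM Journal on Control and Optimization* 36.

Calvano, E., C. Possnig and J. Tolvanen (2026). The algorithmic advantage: How reinforcement learning generates rich communication. arXiv:2602.12035.

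Chen, Y., N. Kartik and J. Sobel (2008). Selecting cheap-talk equilibria. *Econometrica* 76, 117–136.

Condorelli, D., and M. Furlan (2023). Cheap talking algorithms. arXiv:2310.07867.

Crawford, V., and J. Sobel (1982). Strategic information transmission. *Econometrica* 50, 1431–1451.

Gordon, S., N. Kartik, M. Lo, W. Olszewski and J. Sobel (2022). Effective communication in cheap-talk games. Working paper.

Hu, Y., B. Skyrms and P. Tarrès (2011). Reinforcement learning in signaling game. arXiv:1103.5818.

Leslie, D., and E. Collins (2005). Individual Q-learning in normal form games. *SIAM Journal on Control and Optimization* 44.

Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. *Annals of Probability* 18.

Sémirat, S., and F. Forges. Converging better response dynamics in sender-receiver games. *Mathematics of Operations Research*, doi:10.1287/moor.2024.0535.

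## A Proofs

Throughout, $\|\cdot\|$ is the sup norm or the operator norm it induces.

### A.1 Proof of Lemma 1

Since steps are capped, $Z_t$ stays in a compact box. Each entry $i$ is therefore updated with conditional probability at least some $p_0>0$. Almost surely, its number $n_t(i)$ of updates before period $t$ eventually exceeds $p_0t/2$, and the cap stops binding. From then on,
$$Z_{t+1}(i)=Z_t(i)+w_t(i)F_i(Z_t)+\xi_{t+1}(i),\tag{3}$$
where $\xi$ is a martingale difference and $w_t(i)+|\xi_{t+1}(i)|\le C\alpha_t$.

Under (W), $w_t(i)=\alpha_t$, and we put $A_t(i)=T_t$. Under (V), $w_t(i)$ is the step taken by entry $i$, or zero if it is not updated, and $\xi_{t+1}(i)$ is $w_t(i)$ times $\eta_t$ or $\rho(x_t-\hat x_m)$. In that case put $A_t(i)=\sum_{n\le n_t(i)}\alpha_n$, so that
$$0\le T_t-A_t(i)\le t\,\alpha_{\lceil p_0t/2\rceil}\to0 .$$
In both cases $w_t=A_{t+1}-A_t$.

On windows of bounded $T$-length, $F(Z_t)$ has bounded variation. Summation by parts thus replaces $w_t(i)$ by $\alpha_t$ in sums of (3), with vanishing error. The series $\sum\xi_t$ converges because $\sum\alpha_t^2<\infty$. By Gronwall's inequality, $Z_t$ tracks solutions of (1) with vanishing error on such windows. It is therefore a bounded asymptotic pseudotrajectory, and the limit set of such a path is attractor-free (Benaïm 1999, Theorem 5.7, Proposition 5.3 and Lemma 5.2). ∎

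### A.2 Proof of Proposition 1

Integrating (1) from $-\infty$ gives (2). For an adaptive receiver it also gives $y_m(t)=\int_0^\infty\rho e^{-\rho s}\hat x_m(t-s)\,ds$.

By (2), the posterior after $m$ is $\nu_{a_m}$, where
$$\nu_a(x)\propto \frac{\pi(x)\,e^{2ax/\tau}}{\sum_{m'}e^{(2(x+b)a_{m'}-c_{m'})/\tau}} .$$
This family is stochastically increasing in $a$, and its mean has derivative $\frac2\tau\operatorname{Var}\nu_a$. Fix two messages and put $d=a_m-a_{m'}$ and $\delta=y_m-y_{m'}$. Then $\hat x_m-\hat x_{m'}=\kappa d$, where $\kappa>0$ is the average of $\frac2\tau\operatorname{Var}\nu_a$ over $a$ between $a_{m'}$ and $a_m$.

For a Bayesian receiver $\dot d=(\kappa-1)d$, and the claim follows. For an adaptive receiver,
$$\dot d=\delta-d,\qquad\dot\delta=\rho(\kappa d-\delta).$$
The quadrants $\{d,\delta\ge0\}$ and $\{d,\delta\le0\}$ are forward invariant. If $d>0>\delta$ at some time, the same signs hold at all earlier times. Then $\dot d\le-d$ there, so $d$ is unbounded in the past, a contradiction. The opposite signs are excluded in the same way.

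By linearity, $(d,\delta)$ is either always zero, which gives synonyms, or never zero. In the second case it stays in one quadrant, say the nonnegative one. By (2), $d(t)=0$ would force $\delta(t)=0$. Hence $d>0$, so $\hat x_m>\hat x_{m'}$ and $\delta>0$ at all times. ∎

For later use, define the *gap* of an ordered pair as $g=d$ for a Bayesian receiver and $g=d\delta$ for an adaptive one. Setting $\rho=1$ in the Bayesian case, the arithmetic–geometric mean inequality gives
$$\frac{d}{dt}\log g\ \ge\ 2\sqrt{\rho\kappa}-1-\rho .\tag{4}$$

### A.3 Proof of Theorem 1

Steps 1–3 describe the attractor-free sets when $\varepsilon=0$. Steps 4 and 5 rule out those with synonyms on a cell.

#### Step 1. A static comparison

For $n\le\infty$, let $X_n$ be the set of sequences $1=z_0\ge z_1\ge\dots\ge0$ with $z_j=0$ for $j\ge n$. Define $\Gamma:X_n\to X_n$ by
$$\Gamma_j(z)=\Big[\tfrac12\big(Y(z_j,z_{j-1})+Y(z_{j+1},z_j)\big)-b\Big]^+,\qquad1\le j<n .$$
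This map is monotone and continuous. Pad the equilibrium cutoffs $z^n$ with zeros, and put $z^n=z^N$ for $n>N$.

**Lemma 2.** *For each $\zeta'>0$ there is $\omega>0$ such that the following holds for all $n$ and $z\in X_n$. If $z\le\Gamma(z)+\omega$, then $z\le z^n+\zeta'$. If $z\ge\Gamma(z)-\omega$, then $z\ge z^n-\zeta'$.*

*Proof.* At a fixed point, $z_j>0$ implies indifference at $z_j$, and hence $z_{j-1}\ge z_j+2b$. So a fixed point is a $k$-step equilibrium for some finite $k\le n$. If $k<n$, then $\Gamma_k(z)=0$ is exactly NITS, and $k=N$. By (R), any fixed point equals $z^n$.

If $z\le\Gamma(z)$, the iterates of $z$ increase to a fixed point, so $z\le z^n$. The reverse inequality is symmetric.

Suppose the lemma fails along a sequence $\omega\to0$. Pass to a subsequence on which $n$ is constant or tends to infinity and $z$ converges coordinatewise. The limit satisfies the exact inequality. The claimed bound therefore holds eventually for $j\le N$. It then holds for $j>N$, because $0\le z_j\le z_N$ and $z^n_N=0$. This is a contradiction. ∎

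#### Step 2. Zero-temperature limits

Fix $K$ and $M$, and take entire solutions $Z^k$ with $\varepsilon=0$ and $\tau_k\to0$. Label messages so that $a_1^k\ge\dots\ge a_M^k$. The functions $a^k_m,c^k_m$ are uniformly bounded and Lipschitz, so along a subsequence they converge locally uniformly. Write $\ell_m(x)=2(x+b)a_m-c_m$ for the limit lines.

A *class* at time $t$ is a maximal set of messages with the same limit $a_m(t)$. Its members have the same line, since $0\le c_m-c_{m'}\le2(a_m-a_{m'})$ for $m<m'$. As $e^t(a_m-a_{m'})$ is nondecreasing, classes can split but never merge. They are therefore constant on some half-line $(-\infty,t_0]$.

Number the classes from the top. Let $z_j(t)$ be the point, truncated to $[0,1]$, where the upper envelope of the first $j$ classes crosses that of the remaining classes. Put $z_0=1$, and put $z_j=0$ if no classes remain.

Let $m$ be in class $j$. Then $\tau_k\log\mu^k(x,m)\to\ell_m(x)-\max_{m'}\ell_{m'}(x)$. On $[0,1]$ this function increases strictly below $z_j$ and decreases strictly above $z_{j-1}$. So the posterior after $m$ concentrates within $h$ of $[z_j,z_{j-1}]$. The probability that state $x$ uses class $j$ tends to one in the interior of this interval, and to zero outside the interval.

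Call a class *regular* at time $t$ if $\hat x^k_m(t)-\hat x^k_{m'}(t)\to0$ for all its members. Now $a^k_m-a^k_{m'}$ is the integral of past values of $\hat x^k_m-\hat x^k_{m'}\ge0$ against a fixed positive kernel. Hence, along a further subsequence, all classes are regular at almost every time.

Consider a regular class $j$. Each $\nu_a$ with $a$ between its extreme values of $a_m^k$ lies stochastically between the two extreme posteriors. So does the posterior conditional on the whole class. The extreme means converge together, so all these distributions do. Two facts follow. First,
$$\limsup_k\big|\hat x^k_m(t)-Y(z_j(t),z_{j-1}(t))\big|\le\omega_K,\tag{5}$$
where $\omega_K$ depends only on $f$ and $K$, and tends to zero as $K\to\infty$. This is immediate for intervals shorter than $\sqrt h$, and is a Riemann sum estimate for the others. Second, for pairs in the class,
$$\liminf_k\tau_k\kappa^k(t)>0\quad\text{if }(z_j(t),z_{j-1}(t))\text{ contains two grid points.}\tag{6}$$

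**Lemma 3.** *Fix $\zeta'\in(0,b/2)$. For all large $K$ and every $M$, the following holds for each such limit. Let $n$ be its initial number of classes.*

*(a) Before the first split, $|z_j(t)-z_j^n|\le\zeta'$ for all $j$.*

*(b) If $n>N$ and none of the top $N$ classes ever splits, this holds at all times.*

*Proof.* (a) Let $J$ be a left half-line without splits. Let $\bar z$ and $\underline z$ be the coordinatewise supremum and infimum of $z(t)$ over $J$. For $m$ in class $j$ and almost every $t\in J$, (5) gives
$$Y(\underline z_j,\underline z_{j-1})-\omega_K\le\liminf_k y^k_m(t)\le\limsup_k y^k_m(t)\le Y(\bar z_j,\bar z_{j-1})+\omega_K .$$
For an adaptive receiver this uses Fatou's lemma. By Proposition 1, the upper bound also applies to lower messages, and the lower bound to higher ones.

By (2), two lines that differ at time $t$ cross at
$$\lim_k\frac{\int_{-\infty}^te^s\,(y^k_m-y^k_{m'})\,\frac12(y^k_m+y^k_{m'})\,ds}{\int_{-\infty}^te^s\,(y^k_m-y^k_{m'})\,ds}\;-\;b .\tag{7}$$
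For $m<m'$ the weights are nonnegative and the denominator has a positive limit.

Before truncation, $z_j(t)$ is at most the largest crossing point of class $j$ with a lower class. It is at least the smallest crossing point of class $j+1$ with a higher class. Therefore $\bar z\le\Gamma(\bar z)+\omega_K$ and $\underline z\ge\Gamma(\underline z)-\omega_K$. Lemma 2 proves (a).

(b) Take $h\le b/2$. Let $t_1$ be the supremum of times up to which $z_N\le b/2$. By (a), $t_1>-\infty$. Before $t_1$, all messages below class $N$ have limiting posterior means, and hence actions, at most $b/2+h\le b$. By (7), distinct lines of such messages cross at nonpositive points. Thus $z(t)\in X_{N+1}$ for $t<t_1$.

The proof of (a) now applies on $(-\infty,t_1)$, with class $N+1$ represented by its top message. In particular $z_N\le\zeta'<b/2$ there. Since $z_N$ is continuous in $t$, we get $t_1=\infty$. ∎

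#### Step 3. Attractor-free sets

A *vocabulary* is a list $W=(W_1,\dots,W_n)$ of disjoint nonempty sets of messages, with $n\le N$, that exhausts the messages if $n<N$. Put $y^*_m=y^n_j$ for $m\in W_j$, and $y^*_m=0$ for the other messages. Let $C_W$ be the compact set of points $Z$, with $Q$-entries in $[-(1+b)^2,0]$ and actions in $[0,1]$, such that:

- messages in the same $W_j$ have the same column and the same action;
- $\sum_{m\in W_j}\mu(x,m)\ge1-\zeta$ for states $x\in[z^n_j+\zeta,\,z^n_{j-1}-\zeta]$;
- $\hat x_m$ and $y_m$, evaluated at $\varepsilon=0$, are within $\zeta$ of $y^*_m$ for every $m$.

**Lemma 4.** *For large $K$, every $M$, small $\tau$ and $\varepsilon=0$, each attractor-free set lies in some $C_W$.*

*Proof.* Take $\zeta'$ much smaller than $\zeta$ and than every equilibrium cell, and take $K$ large. Suppose that $L_k$ are counterexamples with $\tau_k\to0$.

Let $g_i$ be the gap between the messages of ranks $i$ and $i+1$, taken to be zero for synonyms. It is continuous on $L_k$, and along each solution it refers to a fixed pair. After passing to a subsequence, each index $i$ is of one of three types:

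- *closed*: $g_i=0$ on every $L_k$;
- *open*: $\min_{L_k}g_i$ is bounded away from zero;
- *undecided*: $\max_{L_k}g_i>0$ and $\min_{L_k}g_i\to0$.

We claim that every undecided index is preceded by at least $N$ open ones. Otherwise the first undecided index $i$ is preceded by $j-1$ open ones, where $j\le N$.

There are solutions in $L_k$ with
$$0<g_i(0)\le g_i(-\tau_k^{-1/4}),\qquad g_i(0)\to0 .\tag{8}$$
If $\min_{L_k}g_i>0$, take a solution through a minimizer. Otherwise apply Definition 1 to $\mathcal U=\{g_i>\chi_k\}$, where $0<\chi_k<\min\{1/k,\max_{L_k}g_i\}$. This gives $g_i(-\tau_k^{-1/4})\ge\chi_k\ge g_i(0)$, and $g_i(0)>0$ by Proposition 1.

Along a subsequence $d(0)\to0$ for this pair. For an adaptive receiver, note that $\delta(-s)\le e^{\rho s}\delta(0)$, so $\delta(0)\to0$ also implies $d(0)\to0$ by (2). In the limit of these solutions, messages $i$ and $i+1$ therefore share a class at all negative times. This is class $j$.

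Since $j\le\min\{n,N\}$, Lemma 3(a) shows that its interval contains two interior grid points at all sufficiently early times. Apply (6) and Fatou's lemma on a fixed early time interval. With (4), this gives, for some $\chi>0$ and all large $k$,
$$\log g_i(0)-\log g_i(-\tau_k^{-1/4})\ \ge\ \chi\tau_k^{-1/2}-(1+\rho)\tau_k^{-1/4}>0 .$$
This contradicts (8) and proves the claim.

Two cases remain. Either no index is undecided and the open indices divide the messages into $n\le N$ groups of synonyms, or the first $N$ open indices delimit $N$ groups of synonyms that lie above all other messages. The groups are constant on $L_k$, which is connected. Along a subsequence they form a fixed vocabulary $W$.

Take any points $Z^k\in L_k$ and a limit of the solutions through them. Lemma 3(a) applies at time zero in the first case, and Lemma 3(b) in the second. Each $W_j$ is a class and is regular at every time. By (5) and the concentration of posteriors, the conditions on $\mu$ and $\hat x$ in the definition of $C_W$ hold for large $k$. As the points were arbitrary, they hold throughout $L_k$ for large $k$. The condition on $y$ follows by averaging along solutions. So $L_k\subset C_W$, a contradiction. ∎

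#### Step 4. Expansion near synonyms

Call $W$ *redundant* if some $W_j$ has at least two messages. Put $\varsigma=\tau$ for a Bayesian receiver. For an adaptive receiver put $\varsigma=\sqrt{\tau/\rho}$, and use the coordinates $(Q,\varsigma y)$ from now on.

**Lemma 5.** *Let $\zeta$ be below a constant that depends only on $f$ and $b$. Let $h\le\zeta$, let $\tau$ be small and let $W$ be redundant. There are a matrix $B$, a projection $\Pi\ne0$ commuting with it, a norm $|\cdot|$ and constants $\lambda,\Lambda,\beta>0$ such that:*

*(a) $|\Delta|=\max\{|\Pi\Delta|,|(I-\Pi)\Delta|\}$ and $\frac12\|\Delta\|\le|\Delta|\le\Lambda\|\Delta\|$, and $\Pi$ vanishes on $C_W$;*

*(b) $|e^{\theta B}\Pi\Delta|\ge e^{2\lambda\theta}|\Pi\Delta|$ and $|e^{\theta B}(I-\Pi)\Delta|\le e^{\lambda\theta}|(I-\Pi)\Delta|$ for $\theta\ge0$;*

*(c) for all small $\varepsilon$, $\|DF-B\|\le\lambda/(40\Lambda)$ within $|\cdot|$-distance $5\beta$ of $C_W$.*

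*Proof.* Implied constants in this proof depend only on $f$ and $b$. At $\varepsilon=0$, differentiation gives
$$\tau\,D\hat x_m[\Delta]=\mathbb E\Big[(x-\hat x_m)\Big(\Delta(x,m)-\sum_{m'}\mu(x,m')\Delta(x,m')\Big)\,\Big|\,m\Big].$$
Let $\pi_j$ be $\pi$ conditioned on the $j$-th cell of $z^n$. Its variance $v_j$ is bounded away from zero. Define
$$\phi_m(\Delta)=\operatorname{Cov}_{\pi_j}\Big(x,\ \Delta(x,m)-\frac1{|W_j|}\sum_{m'\in W_j}\Delta(x,m')\Big)\quad\text{for }m\in W_j,$$
and $\phi_m=0$ for the other messages.

On $C_W$ we have $\|\tau D\hat x-\phi\|=O(\zeta)$. For $m\in W_j$ this holds because the posterior is within $O(\zeta)$ of $\pi_j$ in total variation and the messages in $W_j$ are used equally. For the other messages it holds because $\mathbb E[\,|x-\hat x_m|\mid m]\le2\hat x_m\le2\zeta$.

For $\psi\in\mathbb R^M$ put $(\Psi\psi)(x,m)=2(x+b-y^*_m)\psi_m$. Let $B_0=\Psi\phi$ for a Bayesian receiver, and $B_0(\Delta,\psi)=(\Psi\psi,\phi\Delta)$ for an adaptive one. Then $\|B_0\|=O(1)$. For small $\tau$, (1) gives
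$$\|\varsigma DF-B_0\|=O(\zeta)\quad\text{on }C_W .\tag{9}$$

On $W_j$, the map $\phi\Psi$ subtracts the average over $W_j$ and multiplies by $2v_j$. On the other messages it is zero. So $B_0$ is annihilated by $P(s)=s^2\prod_j(s-2v_j)$ in the Bayesian case, and by $P(s)=s^4\prod_j(s^2-2v_j)$ in the adaptive case. Since $W$ is redundant, $B_0$ has a positive eigenvalue, namely $2v_j$ or $\sqrt{2v_j}$.

The roots of $P$ lie in $[-1,0]\cup[4\lambda_0,1]$ for a constant $\lambda_0>0$. Write $\tilde P(s,s')=(P(s)-P(s'))/(s-s')$. The identity $(s-B_0)^{-1}=\tilde P(s,B_0)/P(s)$ bounds the resolvent on the contours at distance $\lambda_0$ from these two intervals, independently of $K$ and $M$. Let $\Pi$ be the spectral projection for the positive eigenvalues. Cauchy's formula shows that the norm
$$|\Delta|=\sup_{t\ge0}\max\big\{e^{2\lambda_0t}\|e^{-tB_0}\Pi\Delta\|,\ e^{-\lambda_0t}\|e^{tB_0}(I-\Pi)\Delta\|\big\}$$
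satisfies the bounds in (a) with $\Lambda=O(1)$. Also, $B_0^2$ kills every vector whose coordinates agree within each $W_j$. Hence $\Pi$ vanishes on $C_W$.

Part (b) holds with $B=B_0/\varsigma$ and $\lambda=\lambda_0/\varsigma$. For small $\zeta$, (9) gives the inequality in (c) strictly on $C_W$ at $\varepsilon=0$. Continuity gives the rest. ∎

#### Step 5. Noise breaks up synonyms

Let $O_W$ be the open $\beta$-neighborhood of $C_W$ in the norm $|\cdot|$.

**Lemma 6.** *In the setting of Lemma 5, the probability that $Z_t\in O_W$ for all large $t$ is zero.*

*Proof.* Let $E_t$ be the event that $Z_s\in O_W$ and $n_s(i)\ge p_0s/2$ for all $s\ge t$ and all $i$. Suppose that $\bigcup_tE_t$ has positive probability. These events increase, so by Lévy's zero–one law there is a sample path along which $\mathbb P(E_t\mid\mathcal F_t)\to1$, where $\mathcal F_t$ is the history.

For each $t$, continue this history in two independent ways, $Z$ and $Z'$. Both continuations satisfy $E_t$ with probability $1-o(1)$. We work on that event, and stop all martingales when it first fails. Here $o(1)$ refers to $t\to\infty$, and constants may depend on all parameters of the algorithm.

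*Estimates.* Put $\Delta_s=Z_s-Z'_s$ and $\Delta^*_s=\max_{t\le r\le s}|\Delta_r|$. Let $H_s=\sum_{t<r\le s}(\xi_r-\xi'_r)$. Under (V), let $G_s$ be the martingale part of $n_s-n'_s$, and put $\sigma_r^2=r\alpha_r^2$. Under (W), put $G=0$ and $\sigma_r^2=\alpha_r$. Define
$$\Xi_r=\max\big\{|H_s-H_r|+\alpha_s\|G_s\|:\ s\ge r,\ T_s-T_r\le1\big\}.$$
Doob's inequality gives
$$\mathbb E\,\Xi_r^2\le C\sigma_r^2 .\tag{10}$$
Under (V), apply it on the blocks $[2^jr,2^{j+1}r]$ and use the regular variation of $\alpha$. Under (W), (10) also holds conditionally on the history at $r$.

Update probabilities are Lipschitz in $Z$. Under (V) we therefore have $\|n_s-n'_s\|\le Cs\Delta^*_s+\|G_s\|$. Since $s\alpha_s\to0$,
$$\|A_s-A'_s\|\le o(1)\Delta^*_s+C\alpha_s\|G_s\| .\tag{11}$$
Under (W) the left side is zero. By (3),
$$\begin{aligned}\Delta_s(i)-\Delta_r(i)={}&\sum_{k=r}^{s-1}w_k(i)\big[F_i(Z_k)-F_i(Z'_k)\big]\\&+\sum_{k=r}^{s-1}\big[w_k(i)-w'_k(i)\big]F_i(Z'_k)+H_s(i)-H_r(i).\end{aligned}\tag{12}$$
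Summation by parts bounds the second sum by
$$C\Big(\|A_r-A'_r\|+\|A_s-A'_s\|+(T_s-T_r)\max_{r\le k\le s}\|A_k-A'_k\|\Big).\tag{13}$$

*Growth.* Let $\mathcal K=\{\Delta\ne0:|\Pi\Delta|=|\Delta|\}$. Fix a small $\theta>0$, and then a much smaller $\chi>0$. Given $r_0\ge t$, choose deterministic times $r_k$ with $T_{r_{k+1}}-T_{r_k}=\theta+o(1)$. We claim that, for any fixed $C'\ge2$ and large $t$, the following conditions cannot all hold:
$$\Delta_{r_0}\in\mathcal K,\qquad\Delta^*_{r_0}\le C'|\Delta_{r_0}|,\qquad\Xi_{r_k}\le\chi(1+\lambda\theta)^k|\Delta_{r_0}|\ \text{ for all }k\ge0 .\tag{14}$$

Suppose they do. Assume inductively that the first two hold at $r_k$ and that $|\Delta_{r_k}|\ge(1+\lambda\theta)^k|\Delta_{r_0}|$. By (11)–(13), for $r_k\le s\le r_{k+1}$,
$$|\Delta_s-\Delta_{r_k}|\le C(\theta+\chi+o(1))\,|\Delta_{r_k}|\le|\Delta_{r_k}| .$$
Both copies lie in $O_W$, and $\Pi$ vanishes on $C_W$. Hence $|\Delta_{r_k}|=|\Pi\Delta_{r_k}|\le2\beta$. The segments from $Z_s$ to $Z'_s$ therefore lie in the region of Lemma 5(c).

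Apply that bound to the first sum in (12). For each $i$ the weights add up to $\theta+o(1)$, so
$$|\Delta_{r_{k+1}}-e^{\theta B}\Delta_{r_k}|\le\Big(\frac{\lambda\theta}{20}+C\theta^2+C\chi+o(1)\Big)|\Delta_{r_k}|\le\frac{\lambda\theta}4|\Delta_{r_k}| .$$
Taking $\lambda\theta\le\frac14$, Lemma 5(b) now gives
$$|\Pi\Delta_{r_{k+1}}|\ge(1+\tfrac74\lambda\theta)|\Delta_{r_k}|,\qquad|(I-\Pi)\Delta_{r_{k+1}}|\le(1+\tfrac32\lambda\theta)|\Delta_{r_k}| .$$
This completes the induction. The resulting geometric growth contradicts $|\Delta_{r_k}|\le2\beta$, which proves the claim.

It remains to show that (14) holds with probability bounded away from zero. Pass to a subsequence of $t$ on which $Z_t$ and $n_t/t$ converge. Fix $\mathbf e$ in the range of $\Pi$ with $|\mathbf e|=1$. Every point at distance less than $\frac12$ from $\mathbf e$ lies in $\mathcal K$.

*Rule (V).* Take $r_0=Rt$ for an integer $R\ge2$. Since $T_{Rt}-T_t\to0$, both copies move by $o(1)$ on $[t,Rt]$. By the martingale central limit theorem, $H_{Rt}/\sigma_t$ converges to a centered Gaussian vector. Its covariance is diagonal, because only one $Q$-entry and at most one action are updated at a time, and $\eta_t$ is independent of $(x_t,m_t)$. The diagonal entries lie between positive constants independent of $R$. So $|H_{Rt}/\sigma_t-\mathbf e|<\frac14$ has limiting probability at least $3p$, for some $p>0$ independent of $R$.

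With $r=t$, (11)–(13) give
$$\Delta^*_{Rt}\le C\Xi_t,\qquad|\Delta_{Rt}-H_{Rt}|\le o(1)\Xi_t+C\Xi_{Rt}.$$
By (10), $\Xi_t/\sigma_t$ is bounded by a constant outside an event of probability $p$. For large $t$ we also have $\sigma_r^2\le2\sigma_t^2/R$ for all $r\ge Rt$. Chebyshev's inequality then gives $\Xi_{r_k}\le\frac\chi2(1+\lambda\theta)^k\sigma_t$ for all $k$, outside an event of probability $O(1/R)$. For large $R$, all these events hold together with probability at least $p-o(1)$. They imply $|\Delta_{r_0}/\sigma_t-\mathbf e|<\frac12$, and hence (14).

*Rule (W).* Take $r_0$ with $T_{r_0}-T_t=\theta+o(1)$. On this window both copies converge to one solution of (1), and $\alpha_s/\alpha_t\to1$. By the functional martingale central limit theorem, $H/\sigma_t$ converges to a continuous Gaussian martingale with deterministic covariance rate.

This rate is positive definite. Indeed, a degenerate linear combination of the noise coordinates can put no weight on $Q$-entries, because of $\eta_t$. It can then put none on actions, because the state is random given each message.

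So for each $R$, with probability bounded away from zero, $H/\sigma_t$ stays within $R/4$ of the straight path from $0$ to $R\mathbf e$. For small $\theta$, (12) then gives $\Delta^*_{r_0}\le2R\sigma_t$ and $|\Delta_{r_0}/(R\sigma_t)-\mathbf e|<\frac12$. By the conditional form of (10), the last condition in (14) fails with conditional probability $O(1/R^2)$. Take $R$ large.

Under either rule we have reached a contradiction. ∎

#### Step 6. Conclusion

We may assume that $\zeta$ is small. Apply Lemmas 4–6 with $\zeta/2$ in place of $\zeta$. Since $M\ge N$, a vocabulary that is not redundant consists of exactly $N$ single messages. For such $W$, choose a neighborhood $O_W$ of $C_W$ on which conclusions 1–3 hold for all small $\varepsilon$.

We claim that, for small $\varepsilon$, every attractor-free set lies in some $O_W$. Otherwise take counterexamples $L_k$ with $\varepsilon_k\to0$. Entire solutions lie in a fixed compact box, so a subsequence converges in the Hausdorff metric to a set $L$ that is invariant for $\varepsilon=0$.

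The set $L$ is attractor-free. To see this, suppose that $\mathcal U$ violates Definition 1. The compact sets $\Phi_T(\overline{\mathcal U})$ and $L\setminus\mathcal U$ are at some distance $3r>0$. For large $k$, the points of $L_k$ at distance less than $r$ from $\Phi_T(\overline{\mathcal U})$ then form a set that violates Definition 1 for $L_k$, by continuity of the flow in $\varepsilon$. Lemma 4 therefore puts $L$ in some $C_W$. So $L_k\subset O_W$ for large $k$, which proves the claim.

By Lemma 1, almost surely $Z_t$ eventually stays in some $O_W$. By Lemma 6, this $W$ is not redundant. ∎

### A.4 Proof of Theorem 2

For the uniform prior, the lowest cell of the $n$-step equilibrium has length $1/n-2b(n-1)$. The stated $N$ is therefore the maximal number of steps, and $b<y^N_N<2b$. Also $b<\frac12$.

We choose, in order, $\omega$ small, $K$ large, $\chi$ small, $\tau_0$ small and $\varepsilon_0$ small. In this proof $o(1)$ vanishes with $\tau_0$ and $\varepsilon_0$, uniformly in $\underline\tau$.

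For $0\le j\le N$, put $z_j^\pm=z^N_j\pm\omega j(N-j)$. Then
$$\tfrac14(z^\pm_{j-1}+2z^\pm_j+z^\pm_{j+1})-b=z_j^\pm\mp\omega/2,\qquad1\le j<N .\tag{15}$$
Label the selected messages $1,\dots,N$. For $m>N$ put $D_m(x)=Q(x,m)-Q(x,N)$. Define $q>0$ by $(1-\varepsilon)q+\varepsilon=\varepsilon/(2b)$.

Fix a compact box of tables that contains the initial table and is invariant for both the algorithm and (1). Let $\mathcal R$ be the set of pairs $(Q,\tau)$, with $Q$ in this box and $\tau\in[\underline\tau,\tau_0]$, such that for all $j<N$ and $m>N$:

- (i) $Q(x,j)-Q(x,j+1)$ is at least $\chi$ for $x\ge z_j^+$, and at most $-\chi$ for $x\le z_j^-$;
- (ii) $D_m(0)\le0$;
- (iii) $D_m(x)\le D_m(0)-\chi$ for $x>0$;
- (iv) $\mu(0,m)\ge q$.

*Actions on $\mathcal R$.* Positive states in $[z_j^+,z_{j-1}^-]$ send message $j$ with probability $1-o(1)$. States outside $[z_j^-,z_{j-1}^+]$ send it with probability $o(1)$. Up to an error $O(h)+o(1)$, the action $y_j$ thus lies between $\frac12(z^-_j+z^-_{j-1})$ and $\frac12(z^+_j+z^+_{j-1})$. Conclusions 1 and 2 of Theorem 1 therefore hold near $\mathcal R$, and $y_N$ stays in a compact subinterval of $(b,2b)$.

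Message $N$ is a maximizer at state $0$, so $\mu(0,N)\ge1/K$. For $m>N$ and $x>0$, (iii) then gives $\mu(x,m)\le Ke^{-\chi/\tau}\mu(0,m)$. With (iv), this yields
$$y_m=\frac{\varepsilon/2}{(1-\varepsilon)\mu(0,m)+\varepsilon}+o(1)\ \le\ b+o(1).\tag{16}$$

*Invariance.* Add the equation $\dot\tau=\underline\tau-\tau$ to (1). We check that the flow points strictly inward whenever one of (i)–(iv) binds.

For (i), use
$$u(x,y_j)-u(x,y_{j+1})=2(y_j-y_{j+1})\big(x+b-\tfrac12(y_j+y_{j+1})\big).$$
By (15), this is at least $b\omega/2>\chi$ for $x\ge z_j^+$, and at most $-b\omega/2$ for $x\le z_j^-$.

If (ii) binds, then $\mu(0,m)\ge1/K$ and $y_m=o(1)$. So $\dot D_m(0)=(y_N-b)^2-b^2+o(1)<0$.

If (iii) binds, the derivative of $D_m(x)-D_m(0)$ is $2x(y_m-y_N)+\chi$. This is negative by (16).

If (iv) binds, then $y_m=b+o(1)$. Writing $\mathcal H\le\log K$ for the entropy of $\mu(0,\cdot)$, we have
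$$\frac d{dt}\log\mu(0,m)=\frac1\tau\Big[u(0,y_m)-\sum_{m'}\mu(0,m')u(0,y_{m'})\Big]-\frac{\underline\tau}{\tau}\big(\log q+\mathcal H\big).$$
The bracket is at least $(y_N-b)^2/K-o(1)>0$. The last term contributes positively because $q<1/K$.

By compactness, at all times between $1$ and $2$ the flow from $\mathcal R$ satisfies (i)–(iv) with a uniform margin.

*Entering $\mathcal R$.* Apply Theorem 1 at the constant temperature $\tau_0$, with accuracy much finer than $\omega$. On the limit set, $Q$ is an exponential average of payoffs from actions close to $y_j^N$ for the selected messages, and close to $0$ for the others. So (i)–(iii) hold strictly there. So does (iv), since $\mu\ge e^{-(1+b)^2/\tau_0}/K$ while $q=O(\varepsilon)$. With probability tending to one as $t_0\to\infty$, we thus have $(Q_{t_0},\tau_0)\in\mathcal R$ for some labeling.

*Staying in $\mathcal R$.* Every entry is updated with probability at least $\varepsilon/K^2$, so the estimates of Section A.1 hold uniformly in $t_0$. Divide the periods after $t_0$ into windows of $T$-length between $1$ and $2$. For any fixed tolerance, with probability tending to one, the process tracks the flow within that tolerance on every window. For a small enough tolerance it ends each window in $\mathcal R$ and stays near $\mathcal R$ throughout. ∎

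### A.5 Proof of Proposition 2

Under $\mu^*$, message $1$ induces $\bar y=(1+h)/2$ and every other message induces $0$. The bounds on $b$ say that state $0$ strictly prefers $0$ to $\bar y$, and that all other states strictly prefer $\bar y$. So $\mu^*$ is an equilibrium policy.

Put
$$y^\circ=\frac{\varepsilon/2}{(1-\varepsilon)/(K-1)+\varepsilon}.$$
For a small $\chi>0$, consider the box of tables such that, for all $x$, all $x'>0$ and all $m>1$,
$$|Q(x,1)-u(x,\bar y)|\le\chi,\qquad|Q(x',m)-u(x',0)|\le\chi,\qquad|Q(0,m)-u(0,y^\circ)|\le\chi\tau .$$
For small $\tau$ and $\varepsilon$, entries outside the support of $\mu^*$ have softmax probability $O(e^{-\chi/\tau})$ on this box, and $\|\mu-\mu^*\|_\infty\le\zeta$. Actions tend to $\bar y$ and $0$ as $\tau,\varepsilon\to0$. So $F_i$ points strictly inward on the faces of the first two kinds.

On the upper face for $Q(0,m)$, message $m$ is a most likely message of state $0$. Then $\mu(0,m)\ge\frac1{K-1}-O(e^{-\chi/\tau})$, and so $y_m\le y^\circ+O(e^{-\chi/\tau})$. Since $u(0,\cdot)$ increases on $[0,b]$,
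$$u(0,y_m)-Q(0,m)\le-\chi\tau+O(e^{-\chi/\tau})<0 .$$
The lower face is symmetric. Hence there is $\beta\in(0,\chi\tau)$ such that, inside the box, $F_i$ points inward within distance $\beta$ of each face of coordinate $i$.

Start at the center. Each update changes an entry by a nonnegative step times $F_i+\eta_t$. By Doob's inequality, the accumulated shocks of every entry stay below $\beta/8$ in absolute value with probability at least $1-C\sum\alpha_n^2$. Enlarging $C$, we may also assume that each single update moves the entry by less than $\beta/4$, since otherwise the stated bound is vacuous. To leave the box, an entry would have to move outward by at least $3\beta/4$ while its drift points inward. The shocks supply at most $\beta/4$, so the table never leaves. ∎
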